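\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Diameter bounds for simple Lie algebras]{Quadratic and nearly linear diameter bounds for finite simple Lie algebras}
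\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonabelian finite simple Lie algebra $\g$ over $\F_p$ has diameter $O((\log|\g|)^2)$ for every generating set, lowering the exponent $3.11$ of Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c}. We go below the exponent $2$ in two ranges, again for all generating sets. If $\g$ has bounded dimension over its centroid, we obtain the optimal bound $O(\log|\g|)$. If $p\ge(\dim\g)^{2+\epsilon}$, we obtain $O_\epsilon(\log|\g|\cdot\log\log p)$, uniformly in the rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Babai's conjecture for groups}
Babai's conjecture \cite{BS} asserts that the connected Cayley graphs of a nonabelian finite simple group $G$ have diameter $O((\log|G|)^D)$ for an absolute constant $D$. Its strong form asks for $D=2$. The conjecture holds for groups of Lie type of bounded rank, with $D$ depending on the rank \cite{H,BGT,PS}. In that setting one expects the diameter to be $O(\log|G|)$. For groups over $\F_p$, this follows from recent work of Becker and Breuillard \cite{BB} when $p$ avoids a sparse set of primes.

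\subsection{Babai's conjecture for Lie algebras}
Let $A$ generate a finite Lie algebra $\g$ over $\F_p$. Put $A^1=A\cup\{0\}$, and for $k\ge2$ let $A^k$ consist of all $x+y$ and $[x,y]$ with $x\in A^j$, $y\in A^{k-j}$ and $0<j<k$. The first $k$ with $A^k=\g$ is the \emph{diameter} $\diam(\g,A)$. Counting expressions gives $|A^k|\le(8|A|+8)^k$. So when $|A|$ is bounded, the diameter is at least a constant multiple of $\log|\g|$.

Dona \cite{Dona} proved a bound $O((\log|\g|)^D)$ for split classical Lie algebras, with constants depending on the type. Barbieri, Jezernik and Mi\v{s}\v{c}i\v{c} \cite[Theorem 1.3]{BJM} proved it for all nonabelian finite simple Lie algebras and every $D>\log 2/\log(5/4)\approx3.11$. Their more precise estimate is
\begin{equation}\label{eq:old}
\diam(\g,A)=O_D\big((\dim\g)^2(\log p)^D\big).
\end{equation}
As far as we know, this is the best general bound in the literature. They point out that their method cannot give a bound subquadratic in $\dim\g$, and they raise the possibility that $D=1$ is admissible \cite[Remark 2.5]{BJM}.

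\subsection{Contributions}
Throughout, $\g$ is a nonabelian finite simple Lie algebra over $\F_p$, and $A$ is an arbitrary set generating it over $\F_p$. The \emph{centroid} of $\g$ is the finite field $E$ of endomorphisms commuting with $\ad\g$. The bracket is $E$-bilinear. We take logarithms to base $2$ and write
\[
d=\dim_{\F_p}\g,\qquad n=\dim_E\g,\qquad q=|E|,\qquad \Lambda=\log p\cdot\log(2\log p).
\]
We call $n$ the \emph{absolute dimension}. Note that $3\le n\le d$ and $\log|\g|=d\log p$.

\subsubsection{Rapid generation with exponent two}
Our first result gives the Lie algebra version of the strong form of Babai's conjecture.

\begin{theorem}\label{thm:all}
We have $\diam(\g,A)\le nd+5d\Lambda$. In particular,
\[
\diam(\g,A)\le5(\log|\g|)^2.
\]
\end{theorem}

As in \cite{Dona,BJM}, we fill one line and then move it around the algebra. Those papers fill the line by iterating a sum-product theorem. We instead take the line through a long Lie monomial and spread the binary expansion of a scalar over the letters of the monomial.

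\subsubsection{Extremely rapid generation in bounded absolute dimension}

\begin{theorem}\label{thm:bounded}
For every $n$ there is a constant $C_n$ such that, whenever $\g$ has absolute dimension $n$,
\[
\diam(\g,A)\le C_n\log|\g|.
\]
\end{theorem}

This is optimal up to the value of $C_n$. It covers the simple classical algebras of a fixed Lie type, split or not, over all finite fields. A bound of this order was proved in \cite[Theorem 1.7]{BJM} for \emph{random} pairs of generators of classical algebras over prime fields, with a set of primes of small density excluded in the non-split case. The case of random generators of $\mathfrak{sl}_2(\F_p)$ appeared earlier in \cite{JM}.

\subsubsection{Nearly linear diameters in large characteristic}
The next bound is uniform in the rank. It replaces the factor $(\dim\g)^2$ in \eqref{eq:old} by $\dim\g$.

\begin{theorem}\label{thm:large}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, whenever $p\ge d^{2+\epsilon}$,
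\[
\diam(\g,A)\le C_\epsilon\log|\g|\cdot\log\log p.
\]
\end{theorem}

For bounded $|A|$, this is within a factor $O_\epsilon(\log\log p)$ of the counting bound. The proof builds a single nonlinear formula with $O(d)$ terms whose Jacobian has full rank. It is the only one of our three proofs that uses the classification of simple Lie algebras.

\begin{remark}
Theorems \ref{thm:all} and \ref{thm:large} give $\diam(\g,A)=O_\epsilon((\log|\g|)^{1+\epsilon})$ whenever $p\ge n^{3/\epsilon}$, since then either $p\ge d^3$ or $n\le d^\epsilon$. We do not prove that $D=1$, or even $D=1+\epsilon$, is admissible in general. For fixed $p$ and $E=\F_p$, our bound is still quadratic in $d$, as is \eqref{eq:old}. See Remark \ref{rem:small}.
\end{remark}

\subsection{Reader's guide}
Section \ref{sec:all} sets up the notation and proves Theorem \ref{thm:all}. Sections \ref{sec:bounded} and \ref{sec:large} prove Theorems \ref{thm:bounded} and \ref{thm:large}, and can be read independently of each other.

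\section{Diameters of arbitrary simple Lie algebras}\label{sec:all}

\subsection{From a line to the whole algebra}
The \emph{length} $\len(x)$ of $x\in\g$ is the least $k$ with $x\in A^k$. Both $x+y$ and $[x,y]$ have length at most $\len(x)+\len(y)$.

A \emph{word} is a possibly empty sequence $W=a_1\cdots a_k$ of elements of $A$. It acts on $\g$ as $\ad_{a_1}\cdots\ad_{a_k}$, so $\len(Wx)\le k+\len(x)$. A \emph{monomial of degree $k+1$} is the value of such a word at an element of $A$. By the Jacobi identity, the bracket of monomials of degrees $i$ and $j$ is a linear combination of monomials of degree $i+j$. Since $\g$ is not nilpotent, there are nonzero monomials of every degree.

The $\F_p$-span of the nonempty words is the associative algebra generated by $\ad\g$. This algebra acts irreducibly on $\g$ with commutant $E$. By the Jacobson density theorem it equals $\End_E(\g)$, which has dimension $nd$ over $\F_p$.

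Call a set of words a \emph{tree} if it is finite, nonempty and closed under taking initial segments. The second part of the next lemma is Horner's rule, a case of which is used for the Witt algebra in \cite[Example 2.6]{BJM}.

\begin{lemma}\label{lem:tree}\leavevmode
\begin{enumerate}
\item If the words span a finite-dimensional algebra of operators over a field, then some tree is a basis of this algebra.
\item If $W_1,\dots,W_k$ belong to a tree $\W$ and $x_1,\dots,x_k\in\g$, then
\[
\len\Big(\sum_iW_ix_i\Big)\le|\W|+\sum_i\len(x_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal linearly independent tree. Its span contains the identity and is stable under right multiplication by each letter, so it is the whole algebra.

For the second part, delete from $\W$ the words that are not initial segments of any $W_i$. Starting with the longest words, define
\[
y_W=\sum_{i:\,W_i=W}x_i+\sum_{a:\,Wa\in\W}[a,y_{Wa}].
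\]
At the empty word we obtain $\sum_iW_ix_i$. The resulting expression uses each $x_i$ once, and one further letter for each nonempty word of $\W$.
\end{proof}

This gives a sharpening of \cite[Proposition 1.5]{BJM}.

\begin{proposition}\label{prop:transport}
If every element of some line $\F_pv$, $v\ne0$, has length at most $k$, then $\diam(\g,A)\le nd+kd$.
\end{proposition}

\begin{proof}
Let $\W$ be a tree that is an $\F_p$-basis of $\End_E(\g)$, so $|\W|=nd$. There are $W_1,\dots,W_d\in\W$ such that the $W_iv$ form a basis of $\g$. Every element is then of the form $\sum_iW_i(c_iv)$ with $c_i\in\F_p$, and Lemma \ref{lem:tree} applies.
\end{proof}

\subsection{Filling a line}
Let $m$ be the least power of $2$ with $2^m\ge p$. Then $m<2\log p$.

\begin{lemma}\label{lem:line}
If $v$ is a monomial of degree $j\ge m$ and $c\in\F_p$, then
\[
\len(cv)\le j+\tfrac32m\log m.
\]
This is at most $5\Lambda$ for $j=m$, and at most $7\Lambda$ for $j\le2m$.
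\end{lemma}

\begin{proof}
For $k$ a power of $2$, let $S(k)$ be the largest length of $cv$, where $v$ is a monomial of degree $k$ and $c$ is an integer with $0\le c<2^k$. Thus $S(1)=1$.

A monomial of degree $2k$ has the form $v=[a_1,[\dots,[a_k,u]\dots]]$ with $u$ of degree $k$. Write $0\le c<2^{2k}$ as $c_0+2^kc_1$ with $0\le c_0,c_1<2^k$. Then
\[
cv=[a_1,[\dots,[a_k,c_0u]\dots]]+[a_1+a_1,[\dots,[a_k+a_k,c_1u]\dots]].
\]
Hence $S(2k)\le2S(k)+3k$, and so $S(k)\le k+\frac32k\log k$. Taking $k=m$ settles the case $j=m$, and each additional outer letter costs one more step. The last assertion follows from $m\le2\Lambda$ and $m\log m\le2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Proposition \ref{prop:transport} to a nonzero monomial of degree $m$, with $k=5\Lambda$. For the second bound, use $3\le n\le d$ and $\Lambda\le2(\log p)^2$.
\end{proof}

\section{Diameters in bounded absolute dimension}\label{sec:bounded}

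The proof of Theorem \ref{thm:bounded} has two steps. We first produce $q^{1/500}$ elements of length $O_n(\log q)$ by evaluating polynomials at a word that is not nilpotent. We then simulate the arithmetic of $E$ on an $E$-line in $\g$, and fill that line with $O_n(1)$ rounds of sums and products.

\subsection{Initial growth}

\subsubsection{Values of polynomials in a finite field}
Let $\Pol(b,L)$ be the set of integer polynomials of degree less than $L$ with coefficients in $[0,2^b)$. We will count their values at a given element of a finite field. The use of Mahler measures and resultants for such questions is known; see Breuillard and Varj\'u \cite{BV}, who relate the count for coefficients in $\{0,1\}$ to Lehmer's conjecture. We can treat every element of every finite field because we may rescale the element and choose $b$ to suit it.

We recall some standard facts from \cite[Sections 1.5 and 1.6]{BG}. The Mahler measure of $f=a\prod_{i=1}^r(X-\theta_i)$ is $M(f)=|a|\prod_i\max\{1,|\theta_i|\}$. It is multiplicative, and in terms of norms of the coefficient vector,
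\[
M(f)\le\|f\|_2\le\|f\|_1\le2^rM(f).
\]
If $f$ is irreducible in $\Z[X]$ with root $\theta$, then $M(f)=H(\theta)^r$, where $H$ is the absolute Weil height. We have $H(\alpha\beta)\le H(\alpha)H(\beta)$ and $H(\alpha^{-1})=H(\alpha)$.

\begin{lemma}\label{lem:digits}
Let $\F_Q=\F_p(t)$ with $t\ne0$. There are $\kappa\in\{1,2^{10}\}$ and integers $b,L\ge1$ with $b(b+L)\le6\log Q$ such that the polynomials in $\Pol(b,L)$ take at least $Q^{1/500}$ values at $\kappa t$.
\end{lemma}

\begin{proof}
Let $s\ge1$ be the largest integer such that evaluation at $t$ is injective on $\Pol(s,s)$. Then $s^2\le\log Q$ and $2^s\le p$. If $41s^2\ge\log Q$, take $\kappa=1$ and $b=L=s$. Assume from now on that $41s^2<\log Q$.

By maximality, $t$ is a root of the difference of two distinct members of $\Pol(s+1,s+1)$. So it is a root of an irreducible factor $f\in\Z[X]$ of that difference. We have
\[
r:=\deg f\le s,\qquad M(f)\le(s+1)2^{s+1}\le2^{3s}.
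\]
If $r=0$, then $f=\pm p$ and $p<2^{s+1}$. In that case $\kappa=1$, $b=s+1$ and $L=[\F_Q:\F_p]$ give all of $\F_Q$, and $b(b+L)\le4s^2+2sL\le6\log Q$. So assume $r\ge1$.

\emph{Choice of parameters.} We claim that $M(f)\ge2^{s-r}$. This is clear if $r=s$. If $r<s$, then $f$ has a coefficient of absolute value at least $2^s$, since it is not a difference of two members of $\Pol(s,s)$. The claim then follows from $\|f\|_1\le2^rM(f)$.

Let $f_\kappa$ be a primitive integer polynomial proportional to $f(X/\kappa)$. The roots of $f$ are nonzero because $t\ne0$, so the height inequalities give
\[
\kappa^r/M(f)\le M(f_\kappa)\le\kappa^rM(f).
\]
Choose $\kappa\in\{1,2^{10}\}$ maximizing $M(f_\kappa)$, and put $h=f_\kappa$ and $M=M(h)$. Then
\[
\max\{2^{s-r},2^{5r}\}\le M\le2^{13s}.
\]
In particular $M\ge32$ and $M^6\ge2^{5s}$, whence $M/12\ge M^{1/5}\ge2^{s/6}$. Set
\[
b=14s,\qquad \ell=\Big\lfloor\frac{\log Q}{41s}\Big\rfloor\ge s,\qquad L=\ell+r\le2\ell.
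\]
Then $\|h\|_1\le2^b$ and $b(b+L)\le224s\ell\le6\log Q$.

\emph{Counting in characteristic zero.} Let $\Gamma\subseteq\R^L$ be the lattice with basis $h,Xh,\dots,X^{\ell-1}h$. The distance from $X^ih$ to the span of the preceding basis vectors is $\|gh\|_2$ for some monic real polynomial $g$, so it is at least $M(gh)\ge M$. Thus the fundamental parallelepiped of $\Gamma$ has volume at least $M^\ell$. Its points have supremum norm at most $\|h\|_1\le2^b$.

Translate the half-open parallelepiped by the points of $\Gamma$ of supremum norm less than $2^b$. The translates are disjoint and lie in an $\ell$-dimensional ball of radius $2^{b+1}\sqrt{2\ell}$. The unit ball has volume at most $(18/\ell)^{\ell/2}$, so there are at most $(12\cdot2^b/M)^\ell$ such points. This also bounds the number of members of $\Pol(b,L)$ in any coset of $\Gamma$. Hence the number of cosets meeting $\Pol(b,L)$ is at least
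\[
(M/12)^\ell\ge2^{s\ell/6}\ge Q^{1/492}.
\]

\emph{Reduction modulo $p$.} It remains to show that polynomials from different cosets have different values at $\kappa t$. Let $P$ be the difference of two such polynomials. By Gauss's lemma, $h$ does not divide $P$ over the rationals. So $\tilde P(X)=P(\kappa X)$ is coprime to $f$, and their resultant $R$ satisfies
\[
0<|R|\le M(f)^{\deg\tilde P}\|\tilde P\|_1^r\le2^{6s\ell}\big(2^{b+20\ell}\big)^s\le2^{40s\ell}<Q.
\]
The rows of the Sylvester matrix are multiples of $f$ and $\tilde P$. They span a subgroup of index $|R|$ in the integer polynomials of degree less than $r+\deg\tilde P$. Evaluation at $t$ maps the latter group onto $\F_Q$, because $f$ is nonzero modulo $p$ and so $[\F_Q:\F_p]\le r$. If $\tilde P(t)=0$, the subgroup would lie in the kernel, and $Q$ would divide $R$. Therefore $P(\kappa t)\ne0$.
\end{proof}

\subsubsection{Growth in the Lie algebra}
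For the rest of this section, fix a tree $\W_E$ that is an $E$-basis of $\End_E(\g)$. Its words have fewer than $n^2$ letters.

\begin{proposition}\label{prop:initial}
There are at least $q^{1/500}$ elements of $\g$ of length $O(n^3\log q)$.
\end{proposition}

\begin{proof}
The nonempty words span $\End_E(\g)$ over $E$, and hence so do the words $aW$ with $a\in A$ and $W\in\W_E$. One of these, say $T$, has nonzero trace. Let $t$ be a nonzero eigenvalue of $T$, and put
\[
E'=E(t),\qquad\F_Q=\F_p(t),\qquad\nu=[E':\F_Q].
\]
Then $q\le Q^\nu\le q^n$. Let $\phi$ be a nonzero $E'$-linear functional on $\g\otimes_EE'$ with $\phi\circ T=t\phi$.

The words span $\End_E(\g)$ over $\F_p$, so they span $\End_{E'}(\g\otimes_EE')$ over $\F_Q$. By Lemma \ref{lem:tree}, some tree of size $n^2\nu$ is an $\F_Q$-basis of this algebra. Apply its words to a fixed nonzero element of $A$. Among the values, choose $y_1,\dots,y_\nu$ such that the $\phi(y_k)$ form an $\F_Q$-basis of $E'$. By Lemma \ref{lem:tree} again, every subset sum of the $y_k$ has length at most $2n^2\nu$.

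Take $\kappa,b,L$ from Lemma \ref{lem:digits}. For digits $\varepsilon_{ijk}\in\{0,1\}$, consider
\[
x=\sum_{j=0}^{b-1}(2T)^jT^{b-j}\sum_{i=0}^{L-1}(\kappa T)^i\sum_{k=1}^\nu\varepsilon_{ijk}y_k.
\]
For a positive integer $c$, applying $cT$ costs at most $n^2+c$ steps, as we can multiply the first letter of $T$ by $c$. Using Horner's rule for the sum over $i$, we get
\[
\len(x)\le b\big(b(n^2+2)+L(n^2+\kappa+2n^2\nu)\big)=O(n^2\nu\log Q)=O(n^3\log q).
\]
On the other hand, $\phi(x)=t^b\sum_kP_k(\kappa t)\phi(y_k)$, where the polynomials $P_k=\sum_{i,j}\varepsilon_{ijk}2^jX^i$ range independently over $\Pol(b,L)$. So $\phi(x)$ takes at least $Q^{\nu/500}\ge q^{1/500}$ values.
\end{proof}

\subsection{From initial growth to the whole algebra}
In this subsection, $C$ denotes a positive integer that depends only on $n$ and may change between occurrences.

\subsubsection{Field operations on a line}
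Applying $\W_E$ to a nonzero generator, we find an $E$-basis $w_1,\dots,w_n$ of $\g$ with $\len(w_i)\le n^2$. Let $\lambda_1,\dots,\lambda_n$ be the dual basis. We extract coordinates by alternation, a device familiar from the theory of polynomial identities \cite{Raz}.

\begin{lemma}\label{lem:field}
There are nonzero $u\in\g$ and $\gamma\in E$ such that the sets
\[
Y_k=\{\alpha\in E\mid\alpha u\in A^k\text{ and }-\alpha u\in A^k\}
\]
satisfy $Y_k\pm Y_k\subseteq Y_{2k}$, $Y_kY_k\subseteq Y_{Ck}$ and $\gamma\lambda_i(A^k)\subseteq Y_{Ck}$ for all $k$ and $i$.
\end{lemma}

\begin{proof}
For $R_1,\dots,R_n\in\End_E(\g)$, the expression
\[
\sum_{\sigma\in\mathrm{Sym}(n)}\sgn(\sigma)\,[R_1x_{\sigma(1)},[\dots,[R_{n-1}x_{\sigma(n-1)},R_nx_{\sigma(n)}]\dots]]
\]
is $E$-multilinear and alternating in $x_1,\dots,x_n$. It therefore equals $\det(\lambda_i(x_j))\,v$ for a vector $v$ that depends multilinearly on the $R_i$. Taking $R_i=\lambda_i(\cdot)z_i$ gives $v=[z_1,[\dots,[z_{n-1},z_n]\dots]]$, which is nonzero for suitable $z_i$. Hence we can choose all $R_i$ from $\W_E$ with $v\ne0$.

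Now put $x_i=x$ and $x_j=w_j$ for $j\ne i$. Signs can be absorbed by reversing the outer brackets, so
\begin{equation}\label{eq:coord}
\len(\pm\lambda_i(x)v)\le C\len(x)\qquad\text{for all }x\in\g.
\end{equation}
The vectors $Wv$ with $W\in\W_E$ span $\g$ over $E$, and $v$ is not central. So $\gamma=\lambda_j([v,Wv])$ is nonzero for some $j$ and some $W\in\W_E$. With $u=\gamma^{-1}v$ we have
\[
\lambda_i(x)v=\gamma\lambda_i(x)u,\qquad\lambda_j([\alpha u,W(\beta u)])v=\alpha\beta u.
\]
The last two inclusions now follow from \eqref{eq:coord}, and the first is immediate.
\end{proof}

\subsubsection{Growth in the field}
The next proof is a version of the quotient set argument from sum-product theory \cite{BKT,GK}.

\begin{lemma}\label{lem:square}
If $|Y_k|\ge2$, then $|Y_{Ck}|\ge|Y_k|^2/(1+|Y_k|^2/q)$.
\end{lemma}

\begin{proof}
Let $G\subseteq E$ consist of the nonzero coordinates of the elements of $A$ and of the brackets $[w_i,w_j]$. If $E_0=\F_p(G)$, then $\sum_iE_0w_i$ is an $\F_p$-subalgebra containing $A$, so $E_0=E$. Each $\tau\in G$ is a quotient of two elements of $Y_C$, namely $\gamma\tau$ and $\gamma=\gamma\lambda_1(w_1)$.

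Write $Y=Y_k$, and let $Z$ be the set of quotients $(y_1-y_2)/(y_3-y_4)$ with $y_i\in Y$ and $y_3\ne y_4$. Consider the permutations $z\mapsto z+1$ and $z\mapsto\tau z$ of $E$, for $\tau\in G$. The group they generate contains the translations by all products of elements of $G$, so it is transitive. Thus, if $Z\ne E$, there is some $\zeta\notin Z$ of the form $z+1$ or $\tau z$ with $z\in Z$. For this $\zeta$ we have $|Y+\zeta Y|=|Y|^2$.

Suppose instead that $Z=E$. On average over $\zeta\in E$, the equation $y_1+\zeta y_2=y_3+\zeta y_4$ has at most $|Y|^2+|Y|^4/q$ solutions in $Y$. By Cauchy--Schwarz, some $\zeta\in Z$ has $|Y+\zeta Y|\ge|Y|^2/(1+|Y|^2/q)$.

In both cases, Lemma \ref{lem:field} lets us write $\zeta=\alpha/\beta$ with $\alpha,\beta\in Y_{Ck}$. Then $\beta(Y+\zeta Y)=\beta Y+\alpha Y$ lies in $Y_{Ck}$ for a larger $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
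By Theorem \ref{thm:all}, we may assume $q\ge4^{500n}$. On the set provided by Proposition \ref{prop:initial}, some coordinate $\lambda_i$ takes at least $q^{1/(500n)}$ values. Hence $|Y_k|\ge q^{1/(500n)}\ge4$ for some $k=O_n(\log q)$.

As long as $|Y_k|^2\le q$, Lemma \ref{lem:square} gives $|Y_{Ck}|\ge|Y_k|^{3/2}$. After $O_n(1)$ applications we reach a set of size greater than $\sqrt q$, and after one more a set $Y$ of size greater than $q/2$. Then $Y+Y=E$, so all elements of $Eu$ have length $O_n(\log q)$. Finally, $\g$ is the sum of $n$ subspaces $W(Eu)$ with $W\in\W_E$.
\end{proof}

\section{Diameters in large characteristic}\label{sec:large}

Here is an outline of the proof of Theorem \ref{thm:large}. We construct a formula with at most $2d$ terms, each of length $O(\Lambda)$, that depends on scalar parameters and has a Jacobian of rank $d$. When $p$ is large, its values do not concentrate on any proper affine subspace. A character sum estimate then shows that boundedly many brackets of such values add up to any given element.

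The construction is modelled on Krener's proof of the accessibility theorem in control theory \cite{Kre}, which raises the rank of a map one unit at a time. The flows used there are not available to us. We replace them by the Leibniz rule, which splits the action of a generator on a formula into small changes at its individual terms.

\subsection{A short formula of full rank}

\subsubsection{Formulas}
Call a monomial \emph{short} if its degree is less than $m$, and \emph{long} if its degree lies between $m$ and $2m$. A \emph{label} is a short or long monomial, remembered together with its degree. The bracket of two short labels is a linear combination of labels.

Lemma \ref{lem:line} provides cheap scalar multiples only for long labels, so only these may carry parameters. We define \emph{flexible} and \emph{rigid} formulas recursively.
\begin{itemize}
\item If $c$ is a long label and $t$ is a variable, then $tc$ is flexible. A short label $b$ is rigid. These formulas are the \emph{atoms}.
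\item If $F,F'$ are flexible and $R$ is rigid, then $F+F'$, $[F,F']$, $[R,F]$ and $[F,R]$ are flexible, and $R+F$ is rigid.
\end{itemize}
No variable may occur twice in a formula. A flexible formula in $N$ variables thus defines a polynomial map $\F_p^N\to\g$ of degree at most one in each variable. Its \emph{rank} is the rank of its Jacobian matrix over $\F_p(t_1,\dots,t_N)$.

\begin{proposition}\label{prop:formula}
There is a flexible formula of rank $d$ with at most $2d$ atoms.
\end{proposition}

We first prove this in a degeneration of $\g$ in which the short labels commute.

\subsubsection{Making the short labels commute}
Let $\g_0=0$. For $k\ge1$, let $\g_k$ be the span of the elements
\[
[u_1,[\dots,[u_j,c]\dots]],\qquad0\le j<k,
\]
where $c$ is a long label and the $u_i$ are arbitrary labels. The union of the $\g_k$ is nonzero and stable under $\ad A$, so it is $\g$. We have $[u,\g_k]\subseteq\g_{k+1}$ for every label $u$, and hence $[\g_i,\g_j]\subseteq\g_{i+j}$ by the Jacobi identity.

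Let $\lf=\bigoplus_k\lf_k$, with $\lf_k=\g_k/\g_{k-1}$, be the associated graded Lie algebra. It has dimension $d$. A long label $c$ gives an element $\bar c\in\lf_1$, and a short label $b$ induces a derivation $\delta_b$ of $\lf$ of degree one.

These derivations commute. Indeed, $[b,b']$ is a linear combination of labels, so $\ad_{[b,b']}$ maps $\g_k$ into $\g_{k+1}$ and induces the zero map $\lf_k\to\lf_{k+2}$. We can therefore form the semidirect product $\hat\lf$ of $\lf$ with an abelian Lie algebra that has one basis element $\bar b$, acting as $\delta_b$, for each short label $b$. By construction,
\begin{equation}\label{eq:span}
\lf\text{ is spanned by the elements }[\bar u_1,[\dots,[\bar u_j,\bar c]\dots]].
\end{equation}
Replacing each label $u$ by $\bar u$ turns a flexible formula $F$ into a polynomial $\bar F$ with coefficients in $\lf$.

\begin{lemma}\label{lem:krener}
There is a flexible formula $F$ with at most $2d$ atoms such that the Jacobian of $\bar F$ has rank $d$.
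\end{lemma}

\begin{proof}
Consider the following two moves on a flexible formula $F$.
\begin{enumerate}
\item[(a)] Replace $F$ by $F+tc$, where $c$ is long and $t$ is a new variable.
\item[(b)] Choose an atom $\alpha$, with label $w$, and a label $u$ such that $u$ and $w$ are not both short. Replace $\alpha$ by $\alpha+[u,w]$, attaching a new variable to each long label in the new bracket.
\end{enumerate}
Each move gives a flexible formula and adds at most two atoms. Start with $F=tc$ for a nonzero long label $c$. It suffices to show that if no move increases the Jacobian rank of $\bar F$, then that rank is $d$.

Suppose that no move increases it. Let $K=\F_p(t_1,\dots,t_N)$, and let $V\subseteq\lf\otimes K$ be the $K$-span of the partial derivatives of $\bar F$. Move (a) shows that $\bar c\in V$ for every long label $c$.

The value of the formula is an affine function of the value $\bar\alpha\in\hat\lf\otimes K$ of any one atom $\alpha$. Let $D_\alpha$ be the linear part of this function. Move (b) changes $\bar F$ into $\bar F+sD_\alpha[\bar u,\bar w]$, where $s$ is the product of the one or two new variables. Specialize one new variable to $0$ and the other, if there is one, to $1$. The columns of the new Jacobian then span $V+K\,D_\alpha[\bar u,\bar w]$. Specialization cannot increase rank, so $D_\alpha[\bar u,\bar w]\in V$.

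This conclusion also holds when $u$ and $w$ are both short, since then $[\bar u,\bar w]=0$. As $\bar\alpha$ is a $K$-multiple of $\bar w$, the Leibniz rule gives
\[
[\bar u,\bar F]=\sum_\alpha D_\alpha[\bar u,\bar\alpha]\in V\qquad\text{for every label }u.
\]

Now let $z\in\lf\cap V$ be a constant vector in $V$. There are derivations $\partial,\partial'$ of $K$, both $K$-linear combinations of the $\partial/\partial t_i$, with $\partial\bar F=z$ and $\partial'\bar F=[\bar u,\bar F]$. Their commutator is again such a combination. Hence $V$ contains
\[
(\partial\partial'-\partial'\partial)\bar F=\partial[\bar u,\bar F]-\partial'z=[\bar u,z].
\]
So $\lf\cap V$ contains every $\bar c$ and is stable under every $\ad_{\bar u}$. By \eqref{eq:span} it equals $\lf$, and $\dim_KV=d$.
\end{proof}

\subsubsection{Undoing the degeneration}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Take $F$ from Lemma \ref{lem:krener}. Choose a complement of $\g_{k-1}$ in $\g_k$ for each $k$, and use these to identify $\g$ with $\lf$ as a vector space. Let $\lambda$ be a new variable, and let $\Phi$ act on $\lf_k$ as multiplication by $\lambda^k$. The operations
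\[
[x,y]_\lambda=\Phi^{-1}[\Phi x,\Phi y],\qquad\delta_{b,\lambda}(x)=\Phi^{-1}[\lambda b,\Phi x],
\]
defined using the bracket of $\g$, are polynomial in $\lambda$. At $\lambda=0$ they become the bracket of $\lf$ and $\delta_b$.

Evaluate $F$ with these operations, reading $[b+x,y]$ as $\delta_{b,\lambda}(y)+[x,y]_\lambda$ for a short label $b$. We obtain a polynomial $F_\lambda$ with $F_0=\bar F$. Its Jacobian with respect to $t_1,\dots,t_N$ therefore has rank $d$ over $\F_p(\lambda,t_1,\dots,t_N)$.

For a formula $G$, let $G^*$ be its value in $\g$ after every atom has been multiplied by $\lambda$. Long labels lie in $\lf_1$, so $F^*=\Phi F_\lambda$. Hence the Jacobian of $F^*$ has rank $d$ as well.

Call a substitution $t_i\mapsto\lambda^{e_i}t_i$ with $e_i\in\Z$ a \emph{rescaling}. We claim that a flexible formula $G$ can be rescaled to $\lambda^jG^*$ for every $j\in\Z$, and that a rigid one can be rescaled to $\lambda^{-1}G^*$. This is clear for atoms. In the induction step, the two constituents have disjoint variables and can be rescaled separately. For a sum, use the same exponent in both. For a bracket of two flexible formulas, use $0$ and $j$. For a bracket of a rigid and a flexible formula, use $-1$ and $j+1$. This proves the claim.

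In particular $F^*$ is a rescaling of $F$, so $F$ has rank $d$.
\end{proof}

\subsection{Non-concentration on affine subspaces}

\begin{proposition}\label{prop:spread}
Suppose $p\ge4d^2$. There is a random element $X$ of $\g$, always of length at most $14d\Lambda$, that lies in any given affine subspace of codimension $r\ge1$ with probability at most $2(6d/p)^r$.
\end{proposition}

\begin{proof}
Let $F$ be as in Proposition \ref{prop:formula}, with $N\le2d$ variables. By Lemma \ref{lem:line}, all its values on $\F_p^N$ have length at most $2d\cdot7\Lambda$. Some $d\times d$ minor of its Jacobian is a nonzero polynomial, of degree at most $2d^2$. By the Schwartz--Zippel lemma, the set $\Omega\subseteq\F_p^N$ where this minor does not vanish has size at least $p^N/2$. Let $X=F(t)$ with $t$ uniform in $\Omega$.

Let $\pi\colon\g\to\F_p^r$ be a linear surjection and let $y\in\F_p^r$. At each point of $\Omega$, the Jacobian of $\pi F$ with respect to some $r$ of the variables is invertible. Fix a choice of $r$ variables, and fix values of the others. Then $\pi F(t)=y$ is a system of $r$ equations of degree at most $r$ in $r$ unknowns. Solutions with invertible Jacobian are isolated, so there are at most $r^r$ of them by B\'ezout's inequality. The number of $t\in\Omega$ with $\pi F(t)=y$ is therefore at most
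\[
\binom Nr r^rp^{N-r}\le(3N)^rp^{N-r}\le(6d/p)^rp^N.\qedhere
\]
\end{proof}

\subsection{Functionals of small rank}
For an $\F_p$-linear functional $\xi$ on $\g$, let $\rk\xi$ be the rank of the bilinear form $\xi([x,y])$. Since $\g$ is perfect, $\rk\xi>0$ whenever $\xi\ne0$.

We use two structural results, both for $p>3$. First, by the Block--Wilson--Strade--Premet classification \cite[Theorem 7]{PrS}, a finite-dimensional simple Lie algebra over $\overline{\F_p}$ is classical, of Cartan type, or Melikian. Those of the last two kinds have dimension at least $p$. Second, a form of $\mathfrak{sl}_N$, $\mathfrak{so}_N$ or $\mathfrak{sp}_N$ over a finite field, with $8<N<p$, splits over the quadratic extension of that field \cite[Chapter IV]{Sel}.

\begin{lemma}\label{lem:count}
Suppose $p>d$. For each $r\ge1$, at most $p^{248r}$ functionals have rank $r$.
\end{lemma}

\begin{proof}
Write $\xi=\Tr_{E/\F_p}\circ\,\xi'$ with $\xi'$ an $E$-linear functional. The forms $\xi([x,y])$ and $\xi'([x,y])$ have the same radical. So if $\rk\xi=r$, then the second form has rank $\rho\ge1$ over $E$, where $q^\rho=p^r$. There are only $q^n$ functionals, so we may assume $n>248$.

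The algebra $\g\otimes_E\overline{\F_p}$ is simple of dimension $n<p$. It is therefore classical, and it is too large to be of exceptional type. So, with $E_2$ the quadratic extension of $E$, the algebra $\h=\g\otimes_EE_2$ is one of $\mathfrak{sl}_N$, $\mathfrak{so}_N$, $\mathfrak{sp}_N$, acting on $U=E_2^N$ with $16\le N<p$. The trace form of $\h$ on $U$ is nondegenerate. Hence $\xi'$ extends to $\tr(x\,\cdot\,)$ for a unique nonzero $x\in\h$, and $\rho$ is the codimension of the centralizer of $x$ in $\h$. We count such $x$.

Let $k\le N/4$ be the largest integer for which there are linearly independent vectors
\[
u_1,\dots,u_k,xu_1,\dots,xu_k\in U.
\]
Let $S$ be their span. Since $x$ is not scalar, $k\ge1$.

The restrictions to $S$ of the elements of $\h$ form a space of dimension at least $2kN-k(2k+1)$. Indeed, for $\mathfrak{sl}_N$ all maps $S\to U$ occur. In the other two cases, the kernel of restriction is isomorphic to the space of alternating or symmetric forms on $U/S$. On the other hand, the restriction of an element commuting with $x$ is determined by its values on $u_1,\dots,u_k$, so these restrictions span at most $kN$ dimensions. It follows that
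\[
\rho\ge k(N-2k-1)\ge kN/4.
\]

We claim that $x-\mu$ has rank at most $8k$ for some $\mu\in E_2$. This is trivial if $k=\lfloor N/4\rfloor$. Otherwise, maximality gives $xu\in S+E_2u$ for all $u\notin S$. Choose a complement $S'$ of $S$. The map $S'\to U/S\cong S'$ induced by $x$ has every nonzero vector as an eigenvector, so it is a scalar $\mu$. Then $(x-\mu)U\subseteq S+xS$, which proves the claim.

Thus $x$ is a scalar plus the product of an $N\times j$ and a $j\times N$ matrix over $E_2$, where $j=\lfloor32\rho/N\rfloor$. The number of such $x$ is at most $q^{2(1+64\rho)}\le p^{130r}$.
\end{proof}

\subsection{Covering by sums of brackets}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $\eta=\epsilon/(8+4\epsilon)$, so that $d/\sqrt p\le p^{-2\eta}$. If $p^\eta<12$, then $p$ and $d$ are bounded in terms of $\epsilon$, and Theorem \ref{thm:all} applies. We may therefore assume $12d/\sqrt p\le p^{-\eta}$. In particular $p\ge4d^2$.

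Let $X,Y$ be independent copies of the random element in Proposition \ref{prop:spread}, and let $\psi$ be a nontrivial additive character of $\F_p$. Take a functional $\xi$ of rank $r\ge1$. The form $\xi([x,y])$ descends to a nondegenerate form $B$ on a quotient $\F_p^r$ of $\g$. Let $\mu$ be the distribution of the image of $X$ in this quotient. The matrix $(\psi(B(x,y)))_{x,y}$ is $p^{r/2}$ times a unitary matrix, so
\[
\big|\mathbf{E}\,\psi(\xi([X,Y]))\big|\le p^{r/2}\sum_x\mu(x)^2\le2(6d/\sqrt p)^r\le p^{-\eta r}.
\]

Let $Z$ be the sum of $k=\lceil250/\eta\rceil$ independent copies of $[X,Y]$. For every $z\in\g$, Fourier inversion and Lemma \ref{lem:count} give
\[
\big|\,|\g|\,\mathbf{P}(Z=z)-1\big|\le\sum_{\xi\ne0}p^{-k\eta\rk\xi}\le\sum_{r\ge1}p^{-2r}<1.
\]
So every element of $\g$ is a value of $Z$. Hence
\[
\diam(\g,A)\le28kd\Lambda=O_\epsilon(\log|\g|\cdot\log\log p).\qedhere
\]
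\end{proof}

\begin{remark}\label{rem:small}
Proposition \ref{prop:formula} holds in every characteristic. For small $p$, however, full rank does not force a map to take many values on $\F_p^N$. For example, the coefficients of $\prod_{i=1}^N(X+t_i)$ have a Jacobian of rank $N$, yet this product takes only $N+1$ values on $\F_2^N$. A subquadratic bound for fixed $p$ by this route would need replacements for Proposition \ref{prop:spread} and Lemma \ref{lem:count}.
\end{remark}

\end{document}
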